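\documentclass[oneside,a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath,mathrsfs}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Add}{Add}
\DeclareMathOperator{\Gen}{Gen}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\newcommand{\Ccal}{\mathcal{C}}
\newcommand{\Scal}{\mathcal{S}}
\newcommand{\Tcal}{\mathcal{T}}
\newcommand{\Ucal}{\mathcal{U}}
\newcommand{\Vcal}{\mathcal{V}}
\newcommand{\Wcal}{\mathcal{W}}
\newcommand{\Xcal}{\mathcal{X}}
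\newcommand{\Ycal}{\mathcal{Y}}
\newcommand{\Zbb}{\mathbb{Z}}
\newcommand{\lp}{{}^{\perp_0}}

\begin{document}
\title{Silting bijections by finite approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the bijections of Angeleri H\"ugel, Marks and Vit\'oria between silting complexes, t-structures and co-t-structures over an arbitrary ring, and between 2-term silting complexes and silting modules. Both structures attached to a silting complex are built from finitely many universal maps and one ordinary truncation. We also show that one item of the original statement, concerning bounded co-t-structures, is false without a condition on coproducts, and we prove it with that condition.
\end{abstract}
\maketitle

\section{Introduction}
Silting complexes parametrise ways of truncating the objects of a derived category. They go back to Keller and Vossieck (\cite{KV}). Over a finite dimensional algebra, the compact ones classify certain t-structures and co-t-structures (\cite{AI,KY}), and those with two terms correspond to support $\tau$-tilting modules (\cite{AIR}).

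Angeleri H\"ugel, Marks and Vit\'oria removed all finiteness assumptions from this picture. Over any ring $A$, they match equivalence classes of silting complexes with silting t-structures in $D(A)$, and with intermediate co-t-structures whose right hand class is closed under coproducts. They further match 2-term silting complexes with silting modules (\cite[Theorems 4.6 and 4.11]{AMV}; we always refer to the version of May 2014). Our purpose is to give a simpler proof of these two theorems.

The argument in \cite{AMV} has three substantial inputs: the transfinite construction of the t-structure generated by an arbitrary complex (\cite{AJS}), Wei's theory of semi-tilting complexes, including his classification theorem in $D^-(A)$ (\cite{W}), and the Auslander--Buchweitz theory of \cite{MSSS}. The later theory of silting objects (\cite{NSZ,PV}, surveyed in \cite{A}) is more general. It takes the existence of the t-structure as a definition, so that an existence theorem such as that of \cite{AJS} is still needed to apply it to silting complexes, and it describes the truncations by Milnor colimits.

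None of these tools is used here. We start from the observation that a silting complex $\sigma$ concentrated in degrees $-d,\dots,0$ satisfies
\[
\sigma^{\perp_{>0}}=\Add(\sigma)*\Add(\sigma)[1]*\cdots*\Add(\sigma)[d-1]*D^{\leq -d}.
\]
This formula shows that $\sigma^{\perp_{>0}}$ is closed under coproducts, it identifies $\sigma^{\perp_{>0}}$ with the class in a given (co-)t-structure, and for $d=1$ it leads directly to the definition of a silting module. The co-t-structure of $\sigma$ is obtained from a stupid truncation followed by $d$ universal maps, and the t-structure from $2d$ universal maps followed by a standard truncation. Beyond the formalism of triangulated categories, the proof needs only projective resolutions of complexes.

The individual techniques have precedents. Iterated approximations and coresolutions by a coheart are standard (see \cite{AI,Bo,KY,MSSS}). The displayed formula is in the spirit of Bazzoni's description of tilting classes (\cite{Ba}) and its analogues for complexes (\cite{W,Z}). The silting criterion in Proposition \ref{criterion} and the closure under coproducts are results of Wei (\cite[Propositions 3.12 and 4.2]{W}), which we reprove. The idea of deriving a t-structure from a known one at finite distance is due to Iyama and Yang (\cite[Section 4]{IY}). Their theorem concerns a category which is the thick closure of a silting subcategory, so it does not apply to $D(A)$ as it stands. The exact sequence used for 2-term complexes comes from Hoshino, Kato and Miyachi (\cite{HKM}). What we add is that these finite arguments suffice for non-compact complexes and the unbounded derived category.

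One item of \cite[Theorem 4.6]{AMV} has to be corrected. There, \emph{all} bounded co-t-structures in $K^b(\Proj(A))$ are said to correspond to silting complexes. This fails for $A=\Zbb$. We show that those which occur are exactly the ones whose coheart is closed under coproducts; a condition of this kind also appears in the extriangulated correspondences of \cite{BN}. All other bijections in the two theorems are proved as originally stated.

Section 2 contains the definitions. In Section 3 we construct the t-structure and the co-t-structure of a silting complex. The bijections are deduced in Section 4 (Theorems \ref{general} and \ref{two-term}), which ends with the counterexample.

\section{Preliminaries}
We fix a unital ring $A$ and work with right modules. Subcategories are strictly full, and $\Hom$ without a subscript refers to the unbounded derived category $D(A)$. We regard $K^b:=K^b(\Proj(A))$, the homotopy category of bounded complexes of projective modules, as a subcategory of $D(A)$. An \textbf{$n$-term complex} is an object isomorphic to a complex of projectives concentrated in degrees $-n+1,\dots,0$. The complexes with cohomology in degrees at most $a$ form the subcategory $D^{\leq a}$, and $D^{<a}$, $D^{>a}$, $D^{\geq a}$ are defined likewise. The standard truncations are written $\tau^{\leq a}$ and $\tau^{>a}$.

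For a complex or module $X$, the class $\Add(X)$ consists of the direct summands of the coproducts $X^{(I)}$. For a module $T$, the class $\Gen(T)$ consists of the quotients of the modules $T^{(I)}$. Given a set $J$ of integers and a class $\Xcal$ of complexes, we put
\[
X^{\perp_J}=\{Y:\Hom(X,Y[i])=0\text{ for all }i\in J\},\qquad \lp\Xcal=\{Y:\Hom(Y,\Xcal)=0\}.
\]
Such classes are closed under extensions and summands. We write $\Xcal*\Ycal$ for the class of objects $E$ admitting a triangle $X\to E\to Y\to X[1]$ with $X\in\Xcal$ and $Y\in\Ycal$. The operation $*$ is associative by the octahedral axiom. If $\Xcal$ and $\Ycal$ are closed under coproducts, then so is $\Xcal*\Ycal$, because a coproduct of triangles is a triangle.

\subsection{Projective resolutions}
Two standard facts will be needed.

\begin{lemma}\label{standard}
\begin{enumerate}
\item For $d\geq0$, the $(d+1)$-term complexes are the objects of $D^{\leq0}\cap\lp(D^{<-d})$.
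\item $D(A)=\lp(D^{\leq0})*D^{\leq0}$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) A $(d+1)$-term complex lies in the intersection for degree reasons. Conversely, represent an object of the intersection by a complex $P$ of projectives in non-positive degrees. For $e\geq d$, let $C_e=\Coker(P^{-e-2}\to P^{-e-1})$. The canonical chain map $P\to C_e[e+1]$ is null-homotopic, so $C_e\to P^{-e}$ is a split monomorphism. Hence $P$ is exact in degrees below $-d$, and it is quasi-isomorphic to the complex of projectives $P^{-d}/C_d\to\cdots\to P^0$.

(2) Represent a given object by a homotopically projective complex $P$ of projectives (\cite{Ke}), and take the triangle of stupid truncations $P^{\geq1}\to P\to P^{\leq0}\to P^{\geq 1}[1]$. Since $P$ and $P^{\leq0}$ are homotopically projective, so is $P^{\geq1}$. Thus $\Hom(P^{\geq1},D^{\leq0})=0$ for degree reasons.
\end{proof}

By (1), $K^b$ is closed under summands in $D(A)$, and so $\Add(\sigma)\subseteq K^b$ for every $\sigma\in K^b$.

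\subsection{Silting complexes, silting modules and (co-)t-structures}
A \textbf{torsion pair} in a triangulated category $\Tcal$ is a pair $(\Xcal,\Ycal)$ of subcategories, closed under summands, with $\Hom_\Tcal(\Xcal,\Ycal)=0$ and $\Tcal=\Xcal*\Ycal$. Each class is then the orthogonal of the other, and is therefore closed under extensions.

\begin{definition}
A \textbf{t-structure} is a pair $(\Vcal^{\leq0},\Vcal^{\geq0})$ such that $(\Vcal^{\leq0},\Vcal^{\geq0}[-1])$ is a torsion pair and $\Vcal^{\leq0}[1]\subseteq\Vcal^{\leq0}$. A \textbf{co-t-structure} (\cite{Bo,P}) is a pair $(\Ucal_{\geq0},\Ucal_{\leq0})$ such that $(\Ucal_{\geq0},\Ucal_{\leq0}[1])$ is a torsion pair and $\Ucal_{\leq0}[1]\subseteq\Ucal_{\leq0}$. Its \textbf{coheart} is $\Ucal_{\geq0}\cap\Ucal_{\leq0}$. It is \textbf{bounded} if every object has a shift in $\Ucal_{\geq0}$ and a shift in $\Ucal_{\leq0}$.

A t-structure or co-t-structure in $D(A)$ is \textbf{intermediate} if $\Vcal^{\leq0}$, respectively $\Ucal_{\leq0}$, contains some $D^{\leq a}$ and is contained in some $D^{\leq b}$.
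\end{definition}

\begin{definition}[\cite{AMV,W}]
\begin{enumerate}
\item A complex $\sigma\in K^b$ is \textbf{presilting} if $\Add(\sigma)\subseteq\sigma^{\perp_{>0}}$. It is \textbf{silting} if, in addition, $K^b$ is the smallest triangulated subcategory containing $\Add(\sigma)$. An $n$-term silting complex is called \textbf{$n$-silting}.
\item An intermediate t-structure is \textbf{silting} if $\Vcal^{\leq0}\cap\lp(\Vcal^{\leq0}[1])=\Add(\sigma)$ for some silting complex $\sigma$. It is \textbf{$n$-silting} if, in addition, $D^{\leq-n+1}\subseteq\Vcal^{\leq0}\subseteq D^{\leq0}$.
\item For a map $\sigma\colon P_{-1}\to P_0$ of projective modules, let $\mathscr D_\sigma$ be the class of modules $M$ for which $\Hom_A(\sigma,M)$ is onto. A module $T$ is \textbf{silting} if it is the cokernel of such a map $\sigma$ with $\Gen(T)=\mathscr D_\sigma$.
\end{enumerate}
Two silting complexes, or two silting modules, $X$ and $Y$ are \textbf{equivalent} if $\Add(X)=\Add(Y)$.
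\end{definition}

\section{Finite approximations}
In this section $\sigma$ is a presilting complex. We set
\[
\Ucal=\sigma^{\perp_{>0}},\qquad \Scal_0=\{0\},\qquad \Scal_m=\Add(\sigma)*\Add(\sigma)[1]*\cdots*\Add(\sigma)[m-1]\quad(m\geq1).
\]
An object $Y$ lies in $\Ucal[m]$ precisely when $\Hom(\sigma[k],Y)=0$ for all $k<m$. Since $\Ucal$ contains $\Add(\sigma)$ and is closed under extensions and positive shifts, it follows that
\begin{equation}\label{easy}
\Scal_m\subseteq\Ucal\cap\lp(\Ucal[m])\cap K^b.
\end{equation}

\subsection{A description of $\sigma^{\perp_{>0}}$}
All our approximations come from the following construction.

\begin{lemma}\label{approx}
Let $m\geq0$.
\begin{enumerate}
\item Every complex $X$ fits in a triangle $S\to X\to Y\to S[1]$ with $S\in\Scal_m$ and $\Hom(\sigma[k],Y)=0$ for $0\leq k<m$.
\item $\Ucal=\Scal_m*\Ucal[m]$.
\item $\Ucal\cap\lp(\Ucal[m+1])=\Scal_{m+1}$. In particular, $\Ucal\cap\lp(\Ucal[1])=\Add(\sigma)$.
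\end{enumerate}
\end{lemma}
\begin{proof}
(1) For $m=0$ take $Y=X$. Given the triangle for $m$, put $I=\Hom(\sigma[m],Y)$ and let $Y'$ be the cone of the universal map $\sigma^{(I)}[m]\to Y$. For $0\leq k\leq m$ we have an exact sequence
\[
\Hom(\sigma[k],\sigma^{(I)}[m])\to\Hom(\sigma[k],Y)\to\Hom(\sigma[k],Y')\to\Hom(\sigma[k],\sigma^{(I)}[m+1])=0.
\]
The first map is onto: for $k=m$ by construction, and for $k<m$ because its target is zero. So $\Hom(\sigma[k],Y')=0$, and $X$ lies in $\Scal_m*\Add(\sigma)[m]*\{Y'\}=\Scal_{m+1}*\{Y'\}$.

In (2) and (3), the inclusions $\supseteq$ follow from \eqref{easy}.

(2) If $X\in\Ucal$, then the object $Y$ of (1) lies in $\Ucal$, being an extension of $X$ and $S[1]$. Thus $\Hom(\sigma[k],Y)=0$ for $k<0$ as well, and $Y\in\Ucal[m]$.

(3) Let $X\in\Ucal\cap\lp(\Ucal[m+1])$. Suppose first that $m=0$. By (2) there is a triangle $S\to X\to Y\to S[1]$ with $S\in\Add(\sigma)$ and $Y\in\Ucal[1]$. Its second map is zero, so $X$ is a summand of $S$. For general $m$, take such a triangle with $S\in\Scal_m$ and $Y\in\Ucal[m]$. Both $X$ and $S[1]$ lie in $\lp(\Ucal[m+1])$, hence so does $Y$. The first case gives $Y[-m]\in\Add(\sigma)$, and therefore $X\in\Scal_{m+1}$.
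\end{proof}

\begin{proposition}\label{criterion}
Let $\sigma$ be a $(d+1)$-term presilting complex. Then $D^{\leq-d}\subseteq\Ucal$, and $\sigma$ is silting if and only if $\Ucal\subseteq D^{\leq0}$. In that case:
\begin{enumerate}
\item $\Ucal=\Scal_d*D^{\leq-d}$, and so $\Ucal$ is closed under coproducts;
\item $\Ucal\cap K^b=\bigcup_{m\geq0}\Scal_m$;
\item $A[d]\in\Scal_{d+1}$.
\end{enumerate}
\end{proposition}
\begin{proof}
The inclusion $D^{\leq-d}\subseteq\Ucal$ holds for degree reasons. Assume that $\Ucal\subseteq D^{\leq0}$. Then
\[
\Ucal=\Scal_d*\Ucal[d]\subseteq\Scal_d*D^{\leq-d}\subseteq\Ucal,
\]
which is (1). Let $P\in\Ucal$ be a bounded complex of projectives with no components below degree $-m$, where $m\geq 0$. As $\Ucal[m+1]\subseteq D^{<-m}$, we have $\Hom(P,\Ucal[m+1])=0$, so $P\in\Scal_{m+1}$ by Lemma \ref{approx}(3). This proves (2) and (3). Every object of $K^b$ has a shift in $D^{\leq-d}\subseteq\Ucal$, so (2) shows that $\sigma$ is silting.

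Conversely, let $\sigma$ be silting. The objects $P$ with $\Hom(P,\Ucal[i])=0$ for $i\gg0$ form a triangulated subcategory containing $\Add(\sigma)$. It therefore contains $A$, which means that $\Ucal\subseteq D^{\leq b}$ for some $b\geq0$. Now both $\Scal_b$ and $\Ucal[b]$ lie in $D^{\leq0}$, and hence so does $\Ucal=\Scal_b*\Ucal[b]$.
\end{proof}

\subsection{The co-t-structure and the t-structure}
The usual way to reach the t-structure is to repeat the construction of Lemma \ref{approx}(1) infinitely often. We stop after $2d$ steps instead. By then the cohomology has a gap, and whatever lies below the gap can be truncated away.

\begin{proposition}\label{structures}
Let $\sigma$ be a silting complex.
\begin{enumerate}
\item The pair $(\lp(\Ucal[1]),\Ucal)$ is an intermediate co-t-structure in $D(A)$, and it restricts to a bounded co-t-structure in $K^b$. Both have coheart $\Add(\sigma)$.
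\item The pair $(\Ucal,\sigma^{\perp_{<0}})$ is a silting t-structure in $D(A)$.
\end{enumerate}
\end{proposition}
\begin{proof}
After a shift, $\sigma$ is a $(d+1)$-term complex for some $d$, and then $D^{\leq-d}\subseteq\Ucal\subseteq D^{\leq0}$.

(1) Lemma \ref{approx}(2) and \eqref{easy} give, for every $m\geq0$,
\begin{equation}\label{shifted}
\Ucal[-m]=\Scal_m[-m]*\Ucal\subseteq(\lp\Ucal\cap K^b)*\Ucal.
\end{equation}
Together with Lemma \ref{standard}(2), this yields
\[
D(A)=\lp(D^{\leq0})*D^{\leq0}\subseteq\lp\Ucal*\Ucal[-d]\subseteq\lp\Ucal*\lp\Ucal*\Ucal=\lp\Ucal*\Ucal,
\]
so our pair is a co-t-structure. An object $P$ of $K^b$ lies in $\Ucal[-m]$ and in $\lp(\Ucal[m])$ for $m\gg0$, and the triangle provided for $P$ by \eqref{shifted} stays in $K^b$. Hence the restriction is a bounded co-t-structure. The coheart was computed in Lemma \ref{approx}(3).

(2) By Proposition \ref{criterion}(3), $A[j]$ lies in $\Add(\sigma)[j-d]*\cdots*\Add(\sigma)[j]$. Since $H^{-j}(Y)=\Hom(A[j],Y)$, we obtain for every complex $Y$ and every $m$:
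\begin{equation}\label{gap}
\Hom(\sigma[k],Y)=0\ \text{ for }0\leq k<m\quad\Longrightarrow\quad H^{-j}(Y)=0\ \text{ for }d\leq j<m.
\end{equation}
Put $\Wcal=\sigma^{\perp_{<0}}[-1]=\{Y:\Hom(\sigma[k],Y)=0\text{ for all }k\geq0\}$. Then $\Wcal\subseteq D^{>-d}$ by \eqref{gap}, and the formula $\Ucal=\Scal_d*D^{\leq-d}$ gives $\Hom(\Ucal,\Wcal)=0$.

Now let $X$ be any complex, and choose $Y$ as in Lemma \ref{approx}(1) with $m=2d$. Write $Y'=\tau^{\leq-d}Y$ and $Z=\tau^{>-d}Y$. By \eqref{gap}, we even have $Y'\in D^{\leq-2d}$. We claim that $Z\in\Wcal$. For $k\geq d$, we have $\Hom(\sigma[k],Z)=0$ because $\sigma[k]\in D^{\leq-d}$. For $0\leq k<d$, use the exact sequence
\[
\Hom(\sigma[k],Y)\to\Hom(\sigma[k],Z)\to\Hom(\sigma[k],Y'[1]).
\]
The left term vanishes by the choice of $Y$, and the right term vanishes because $\sigma[k]$ is a bounded complex of projectives in degrees greater than $-2d$. This proves the claim, and so
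\[
X\in\Scal_{2d}*D^{\leq-d}*\Wcal\subseteq\Ucal*\Wcal.
\]
Thus we have an intermediate t-structure. It is silting by Lemma \ref{approx}(3).
\end{proof}

\section{The bijections}
We first treat complexes of any length and then pass to two terms. The last subsection explains the condition imposed on bounded co-t-structures, and it is not used in the proofs.

\subsection{Silting complexes of arbitrary length}
To extract a silting complex from a co-t-structure, we coresolve the ring by means of the following well-known lemma (cf.~\cite{Bo,KY}).

\begin{lemma}\label{coresolve}
Let $(\Ucal_{\geq0},\Ucal_{\leq0})$ be a co-t-structure with coheart $\Ccal$ in a triangulated category, and let $d\geq0$. If $X\in\Ucal_{\geq0}$ and $X[d]\in\Ucal_{\leq0}$, then $X\in\Ccal[-d]*\cdots*\Ccal[-1]*\Ccal$.
\end{lemma}
\begin{proof}
The case $d=0$ is trivial, so let $d>0$. Decomposing $X[1]$ and rotating, we get a triangle $X\to C\to X'\to X[1]$ with $C\in\Ucal_{\leq0}$ and $X'\in\Ucal_{\geq0}$. Both classes are closed under extensions, so $C\in\Ccal$ and $X'[d-1]\in\Ucal_{\leq0}$. Since $X\in\{X'[-1]\}*\Ccal$, induction applied to $X'$ concludes the proof.
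\end{proof}

\begin{theorem}[cf.~{\cite[Theorem 4.6]{AMV}}]\label{general}
For any ring $A$, the following are in bijection:
\begin{enumerate}
\item silting complexes, up to equivalence;
\item silting t-structures in $D(A)$;
\item intermediate co-t-structures $(\Ucal_{\geq0},\Ucal_{\leq0})$ in $D(A)$ such that $\Ucal_{\leq0}$ is closed under coproducts;
\item bounded co-t-structures in $K^b(\Proj(A))$ whose coheart is closed under coproducts in $D(A)$.
\end{enumerate}
Moreover, for $n\geq1$, a silting complex $\sigma$ is $n$-silting if and only if $D^{\leq-n+1}\subseteq\sigma^{\perp_{>0}}\subseteq D^{\leq0}$.
\end{theorem}
\begin{proof}
We use the same maps as \cite{AMV}:
\[
\begin{array}{c|l}
(1)\to(2)&\Psi(\sigma)=(\sigma^{\perp_{>0}},\ \sigma^{\perp_{<0}})\\[2pt]
(1)\to(3)&\Phi(\sigma)=(\lp(\sigma^{\perp_{>0}}[1]),\ \sigma^{\perp_{>0}})\\[2pt]
(1)\to(4)&\Omega(\sigma)=\text{the restriction of $\Phi(\sigma)$ to $K^b$.}
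\end{array}
\]
They depend only on $\Add(\sigma)$, and they take values in the stated collections by Propositions \ref{criterion} and \ref{structures}. They are injective, since $\Add(\sigma)=\sigma^{\perp_{>0}}\cap\lp(\sigma^{\perp_{>0}}[1])$ is the coheart of both $\Phi(\sigma)$ and $\Omega(\sigma)$. As they commute with shifts, we may shift freely when proving surjectivity.

\smallskip
\emph{The map $\Psi$ is onto.} Take a silting t-structure, with $\Vcal^{\leq0}\cap\lp(\Vcal^{\leq0}[1])=\Add(\sigma)$ for a silting complex $\sigma$. Shifting and choosing $d$ large, we may assume that $\sigma$ is a $(d+1)$-term complex and that $D^{\leq-d}\subseteq\Vcal^{\leq0}$. Then $\sigma^{\perp_{>0}}\subseteq\Vcal^{\leq0}$ by Proposition \ref{criterion}(1). The reverse inclusion holds because $\Vcal^{\leq0}[i]\subseteq\Vcal^{\leq0}[1]$ for $i>0$ and $\Hom(\sigma,\Vcal^{\leq0}[1])=0$.

\smallskip
\emph{The maps $\Phi$ and $\Omega$ are onto.} Let $(\Ucal_{\geq0},\Ucal_{\leq0})$ be as in (3) or (4). After a shift, we have $A\in\Ucal_{\geq0}$ and $A[d]\in\Ucal_{\leq0}$ for some $d\geq0$. In case (4) this follows from boundedness, and in case (3) we achieve it by arranging that $D^{\leq-d}\subseteq\Ucal_{\leq0}\subseteq D^{\leq0}$. Lemma \ref{coresolve} gives objects $C_0,\dots,C_d$ of the coheart with
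\begin{equation}\label{ring}
A\in\{C_d[-d]\}*\cdots*\{C_0\}.
\end{equation}
For $\sigma=C_0\oplus\cdots\oplus C_d$ we have
\[
\Add(\sigma)\subseteq\Ucal_{\leq0}\subseteq\sigma^{\perp_{>0}}\subseteq D^{\leq0}.
\]
The first inclusion comes from the hypothesis on coproducts, and the second from $\sigma\in\Ucal_{\geq0}$. The third holds because \eqref{ring} forces $\Hom(A,X[i])=0$ for $X\in\sigma^{\perp_{>0}}$ and $i>0$.

Furthermore, $\Hom(\sigma,D^{<-d})=0$. In case (3) this is because $D^{<-d}\subseteq\Ucal_{\leq0}[1]$, and in case (4) it holds after enlarging $d$, because $\sigma\in K^b$. So $\sigma$ is a $(d+1)$-term complex by Lemma \ref{standard}(1), and it is silting by Proposition \ref{criterion}. Part (1) of that proposition now gives $\sigma^{\perp_{>0}}\subseteq\Ucal_{\leq0}$ in case (3), and part (2) gives $\sigma^{\perp_{>0}}\cap K^b\subseteq\Ucal_{\leq0}$ in case (4). Hence the given co-t-structure is $\Phi(\sigma)$, respectively $\Omega(\sigma)$.

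\smallskip
Finally, an $n$-silting complex satisfies the inclusions in the last assertion by Proposition \ref{criterion}. Conversely, these inclusions give $\sigma\in D^{\leq0}$ and $\Hom(\sigma,D^{\leq-n})=0$, so $\sigma$ is an $n$-term complex by Lemma \ref{standard}(1).
\end{proof}

\subsection{Silting modules}
We view a map $\sigma\colon P_{-1}\to P_0$ of projective modules as a 2-term complex.

\begin{proposition}[cf.~{\cite{HKM}, \cite[Theorem 4.9]{AMV}}]\label{modules}
Let $T=H^0(\sigma)$. The complex $\sigma$ is silting if and only if $\Gen(T)=\mathscr D_\sigma$. In that case,
\[
\sigma^{\perp_{>0}}=\{X\in D^{\leq0}:H^0(X)\in\Gen(T)\}.
\]
\end{proposition}
\begin{proof}
For a complex $X$, applying $\Hom(-,X[i])$ to the triangle $P_{-1}\to P_0\to\sigma\to P_{-1}[1]$ gives an exact sequence
\[
0\to\Coker\Hom_A(\sigma,H^{i-1}(X))\to\Hom(\sigma,X[i])\to\Hom_A(T,H^i(X))\to0.
\]
Consequently,
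\begin{equation}\label{test}
X\in\sigma^{\perp_{>0}}\iff H^i(X)\in\mathscr D_\sigma\text{ for }i\geq0\ \text{ and }\ \Hom_A(T,H^i(X))=0\text{ for }i>0.
\end{equation}

Suppose that $\Gen(T)=\mathscr D_\sigma$. A module in $\Gen(T)$ which receives no non-zero map from $T$ is zero, so \eqref{test} becomes the stated description of $\sigma^{\perp_{>0}}$. In particular $\Add(\sigma)\subseteq\sigma^{\perp_{>0}}\subseteq D^{\leq0}$, and $\sigma$ is silting by Proposition \ref{criterion}.

Suppose that $\sigma$ is silting. Taking $X=\sigma^{(I)}$ in \eqref{test} shows that $T^{(I)}\in\mathscr D_\sigma$. As $P_{-1}$ is projective, $\mathscr D_\sigma$ is closed under quotients, so $\Gen(T)\subseteq\mathscr D_\sigma$. Conversely, a module $M\in\mathscr D_\sigma$ lies in $\sigma^{\perp_{>0}}=\Add(\sigma)*D^{\leq-1}$, by \eqref{test} and Proposition \ref{criterion}(1). Taking cohomology exhibits $M$ as a quotient of a module in $\Add(T)$.
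\end{proof}

\begin{theorem}[{\cite[Theorem 4.11]{AMV}}]\label{two-term}
For any ring $A$, the following are in bijection:
\begin{enumerate}
\item 2-silting complexes, up to equivalence;
\item silting modules, up to equivalence;
\item 2-silting t-structures in $D(A)$;
\item co-t-structures $(\Ucal_{\geq0},\Ucal_{\leq0})$ in $D(A)$ such that $\Ucal_{\leq0}$ is closed under coproducts and $D^{\leq-1}\subseteq\Ucal_{\leq0}\subseteq D^{\leq0}$.
\end{enumerate}
\end{theorem}
\begin{proof}
By the last assertion of Theorem \ref{general}, the maps $\Psi$ and $\Phi$ restrict to bijections from (1) to (3) and (4). By Proposition \ref{modules}, the silting modules are exactly the modules $H^0(\sigma)$ with $\sigma$ 2-silting. If $\sigma$ and $\sigma'$ are 2-silting, with $T=H^0(\sigma)$ and $T'=H^0(\sigma')$, then
\begin{align*}
\Add(\sigma)=\Add(\sigma')&\ \Longrightarrow\ \Add(T)=\Add(T')\ \Longrightarrow\ \Gen(T)=\Gen(T')\\
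&\ \Longrightarrow\ \sigma^{\perp_{>0}}=(\sigma')^{\perp_{>0}}\ \Longrightarrow\ \Add(\sigma)=\Add(\sigma').
\end{align*}
The first implication holds because $H^0$ preserves coproducts, the third by Proposition \ref{modules}, and the fourth by Lemma \ref{approx}(3). So $H^0$ induces a bijection from (1) to (2).
\end{proof}

\subsection{A counterexample}
Item (4) of Theorem \ref{general} is stated in \cite{AMV} with no condition on the coheart, on the basis of \cite[Corollary 5.9]{MSSS}. That result classifies bounded co-t-structures by silting \emph{subcategories}, and these need not have the form $\Add(\sigma)$.

\begin{example}\label{counter}
Let $A=\Zbb$. An abelian group $B$ is \emph{cotorsion} if $\Ext^1_\Zbb(F,B)=0$ for all torsion-free groups $F$. The torsion-free and the cotorsion groups form a complete cotorsion pair (see \cite{BEE,ET}): every group $M$ admits exact sequences
\[
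0\to B'\to F'\to M\to0,\qquad 0\to M\to B\to F\to0
\]
with $B,B'$ cotorsion and $F,F'$ torsion-free. Define
\begin{align*}
\Ucal_{\geq0}&=\{X\in K^b\cap D^{\geq0}:H^0(X)\text{ is torsion-free}\},\\
\Ucal_{\leq0}&=\{X\in K^b\cap D^{\leq0}:H^0(X)\text{ is cotorsion}\}.
\end{align*}
As $\Zbb$ is hereditary, the objects of $K^b$ are the finite sums of shifted groups $M[i]$, and $\Hom(\Ucal_{\geq0},\Ucal_{\leq0}[1])=0$. The object $M[i]$ lies in $\Ucal_{\geq0}$ for $i<0$ and in $\Ucal_{\leq0}[1]$ for $i>1$. The two sequences place $M$ and $M[1]$ in $\Ucal_{\geq0}*\Ucal_{\leq0}[1]$. We thus have a bounded co-t-structure in $K^b$, whose coheart consists of the torsion-free cotorsion groups.

This coheart is not closed under coproducts. Take the second sequence for $M=\Zbb$. Then $B$ lies in the coheart, and the image $b$ of $1$ is not in $2B$, since $F$ is torsion-free. For $k\geq0$, let $b_k\in B^{(\mathbb N)}$ have entry $b$ in position $k$ and zero elsewhere. The group $\Zbb[1/2]$ has generators $t_k$ and independent relations $t_k-2t_{k+1}$. So, if $B^{(\mathbb N)}$ were cotorsion, the equations $x_k-2x_{k+1}=b_k$ would have a simultaneous solution in it. For every $m$ we would get
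\[
x_0=b_0+2b_1+\cdots+2^mb_m+2^{m+1}x_{m+1}.
\]
The $m$-th entry of $x_0$ would then lie in $2^m(b+2B)$, which does not contain $0$. This is impossible, as $x_0$ has finite support. Hence the co-t-structure is not of the form $\Omega(\sigma)$.
\end{example}

\begin{remark}
Replacing $\Omega$ by another map does not rescue the unrestricted statement. The construction above turns distinct complete cotorsion pairs of abelian groups into distinct bounded co-t-structures. A cotorsion pair whose right hand class is $\Ker\Ext^1_\Zbb(G,-)$ for a single group $G$ is complete (\cite{ET}), and the construction in \cite{GSW} embeds every power set into the collection of such pairs. There are therefore arbitrarily large families of bounded co-t-structures in $K^b(\Proj(\Zbb))$. On the other hand, for every silting complex $\sigma$, the class $\sigma^{\perp_{>0}}$ is an intersection of classes $C^{\perp_{>0}}$ with $C$ compact (\cite{MV}), so the silting complexes form a set up to equivalence.
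\end{remark}

\end{document}
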